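\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:} }{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\newcommand{\Uq}{U_q(\mathfrak g)}
\newcommand{\Ub}{U_q(\mathfrak g)^{\geq0}}
\newcommand{\dU}{\dot U}
\newcommand{\dB}{\dot U^{\geq0}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathsf b}
\newcommand{\uu}{\mathsf u}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
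\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\bf A Jordan Decomposition for Finite-Dimensional Modules
of the Borel Subalgebra of a Quantum Affine Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a quantum affine algebra of any type over any field, with any
nonzero parameter $q$. At roots of unity we use Lusztig's divided powers
and weight modules. We prove the following.
\begin{enumerate}
\item[{\rm (i)}] Every finite-dimensional action of the Borel subalgebra is
obtained, through the coproduct, from a unique commuting pair consisting of a
type 1 action of the whole algebra and a nilpotent action of the Borel
subalgebra.
\item[{\rm (ii)}] A finite-dimensional weight module for the Borel subalgebra
extends to the whole algebra exactly when its composition factors do.
\item[{\rm (iii)}] For finite-dimensional weight modules, restriction to the
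Borel subalgebra preserves submodule lattices and all Ext groups.
\end{enumerate}
For irreducible modules and $q$ not a root of unity, these statements
reduce to theorems of Benkart--Terwilliger and Bowman.
\end{abstract}

\section{The quantum affine algebra $\Uq$}

Modules for the Borel subalgebra $\Ub$ of a quantum affine algebra $\Uq$
underlie the construction of Baxter's $Q$-operators, and they form the category
$\mathcal O$ studied in \cite{HJ}, \cite{HN}. The finite-dimensional
irreducible ones are well understood when $q$ is not a root of unity.
Benkart and Terwilliger \cite{BT} proved for
$\mathfrak g=\widehat{\mathfrak{sl}}_2$ that, up to rescaling the Cartan
generators, they correspond bijectively under restriction to the
finite-dimensional irreducible $\Uq$-modules. Bowman \cite{Bo} obtained this
for all affine types, over an algebraically closed field of characteristic
zero. Other proofs that restriction preserves irreducibility appear in
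\cite[Prop.~2.7]{CG} and \cite[\S3.2]{HJ}. Our purpose is to drop both the
irreducibility and the hypothesis on $q$, and to describe the entire category of
finite-dimensional Borel modules.

\medskip
Let $\F$ be any field and let $q\in\F$ be nonzero. Let $(a_{ij})_{i,j\in I}$ be
an indecomposable Cartan matrix of affine type, twisted or untwisted. Choose
coprime positive integers $d_i$ making $(d_ia_{ij})$ symmetric, and set
$q_i=q^{d_i}$. We write $[n]_i$ and $\qb{m}{n}$ $(m\in\Z,\ n\geq0)$ for the
symmetric Gaussian integers and binomial coefficients, evaluated at $q_i$.

Let $X=\Z^I$, and denote the coordinates of $\lambda\in X$ by $\lambda(h_i)$.
The root lattice $Q=\bigoplus_j\Z\alpha_j$ maps to $X$ by
$\alpha_j(h_i)=a_{ij}$, and we suppress this map from the notation. Its kernel
is $\Z\delta$, where $\delta$ has positive coefficients. There are positive
integers $c_i$ such that the {\it level} $\sum_ic_i\lambda(h_i)$ is zero for
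$\lambda\in Q$ \cite[Ch.~4]{Kac}. In particular,
\begin{equation}\label{eq:level}
\text{a nonzero $\lambda\in X$ of level $0$ has coordinates of both signs.}
\end{equation}

\begin{definition}\label{def:uq}\rm
Assume $q$ is not a root of unity. The $\F$-algebra $\Uq$ is generated by
$E_i,F_i$ and commuting invertible elements $K_i$ $(i\in I)$, subject to
\begin{gather*}
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{r+s=1-a_{ij}}(-1)^s\qb{r+s}{s}E_i^rE_jE_i^s=0=
\sum_{r+s=1-a_{ij}}(-1)^s\qb{r+s}{s}F_i^rF_jF_i^s\qquad(i\neq j).
\end{gather*}
The $E_i$ and $K_i^{\pm1}$ generate $\Ub$. A $\Uq$-module has {\it type 1} if it
is a sum of subspaces $M_\lambda$ $(\lambda\in X)$ on which each $K_i$ acts as
$q_i^{\lambda(h_i)}$. A $\Ub$-module is {\it nilpotent} if it is killed by all
sufficiently long products of the $E_i$.
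\end{definition}

In the setting of \cite{BT} and \cite{Bo}, our main result reads as follows.
The $K_i$ are not assumed to act semisimply.

\begin{theorem}\label{thm:generic}
Assume $q$ is not a root of unity, and let $M$ be any finite-dimensional
$\Ub$-module. The vector space $M$ carries a unique pair of commuting actions, a
type 1 action $E_i',F_i',K_i'$ of $\Uq$ and a nilpotent action $E_i'',K_i''$ of
$\Ub$, such that
\begin{equation}\label{eq:jordan}
K_i=K_i'K_i'',\qquad E_i=E_i'+K_i'E_i''\qquad(i\in I).
\end{equation}
Conversely, each such pair defines a $\Ub$-module by \eqref{eq:jordan}.
Every homomorphism of finite-dimensional $\Ub$-modules respects both actions.
\end{theorem}

\begin{remark}\rm
Suppose $M$ is irreducible and $\F$ is algebraically closed. The common kernel
of the $E_i''$ is a nonzero submodule, so $E_i''=0$. Each $K_i''$ is then a
scalar by Schur's Lemma. These scalars form the type of $M$ in \cite{BT},
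\cite{Bo}, and we recover the bijections of those papers.
\end{remark}

\begin{remark}\rm
At roots of unity the presentation in Definition \ref{def:uq} is unsuitable.
Take $\widehat{\mathfrak{sl}}_2$, with $q^2$ of finite order $\ell\geq3$. On a
space with basis $v_k$ $(k\in\Z/\ell\Z)$ put $K_0v_k=q^{2k}v_k$, $K_1=K_0^{-1}$,
$E_0v_k=v_{k+1}$, $E_1=0$. This Borel module is irreducible. It does not extend,
however the $K_i$ are rescaled, since $E_1=0$ would force $K_1^2=1$.
\end{remark}

We therefore pass to divided powers. From now until Section \ref{sec:generic},
$q$ is arbitrary. Consider the $\mathbb Q(v)$-algebra with generators $\theta_i$
and the above Serre relations, with $v$ in place of $q$. Take the
$\Z[v^{\pm1}]$-subalgebra generated by the divided powers $\theta_i^{(n)}$, and
let $\f$ be its specialization to $\F$ at $v=q$. This algebra is graded by $Q$.

\begin{definition}\label{def:dot}\rm
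A {\it $\dB$-module} is a vector space $M=\bigoplus_{\lambda\in X}M_\lambda$
with an action $x\mapsto x^+$ of $\f$, in which $E_i^{(n)}=(\theta_i^{(n)})^+$
raises weights by $n\alpha_i$. A {\it $\dU$-module} has in addition an action
$x\mapsto x^-$ of $\f$, in which $F_i^{(n)}=(\theta_i^{(n)})^-$ lowers weights
by $n\alpha_i$, such that on $M_\lambda$
\begin{align}
E_i^{(a)}F_j^{(b)}&=F_j^{(b)}E_i^{(a)}\qquad(i\neq j),\label{eq:c1}\\
E_i^{(a)}F_i^{(b)}&=\sum_{t=0}^{\min(a,b)}\qb{a-b+\lambda(h_i)}{t}
F_i^{(b-t)}E_i^{(a-t)},\label{eq:c2}\\
F_i^{(b)}E_i^{(a)}&=\sum_{t=0}^{\min(a,b)}\qb{b-a-\lambda(h_i)}{t}
E_i^{(a-t)}F_i^{(b-t)}.\label{eq:c3}
\end{align}
\end{definition}

The $\dU$-modules are the unital modules for Lusztig's modified algebra $\dU$
\cite[\S31.1]{Lu}. The case $q=1$ in positive characteristic is included.

Let $\cB$ (resp.\ $\cC$) be the category of finite-dimensional $\dB$-modules
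(resp.\ $\dU$-modules). Call $M\in\cB$ {\it nilpotent} if its composition factors
are one-dimensional, and let $\cN\subseteq\cB$ be the full subcategory of these
modules. Write $M(\chi)$ for $M$ with $\chi$ added to all its weights. The
{\it mean weight} of a nonzero $M\in\cB$ is the average of its weights, counted
with multiplicity, in $\mathbb Q\otimes X$. It plays the role of the type.

\begin{theorem}\label{thm:irr}
The mean weight $\chi$ of an irreducible $M\in\cB$ lies in $X$, and $M(-\chi)$
is the restriction of a unique $\dU$-module, which is irreducible. Conversely,
every irreducible object of $\cC$ restricts to an irreducible object of $\cB$
with mean weight $0$.
\end{theorem}

\begin{theorem}\label{thm:crit}
For $M\in\cB$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $M$ is the restriction of a $\dU$-module.
\item[{\rm (ii)}] Every composition factor of $M$ has mean weight $0$.
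\item[{\rm (iii)}] For each $i$ separately, the operators $E_i^{(n)}$ and the
grading by $\lambda(h_i)$ extend to an action of the rank one algebra
$\dU(\mathfrak{sl}_2)$ with parameter $q_i$.
\end{enumerate}
Moreover, restriction $\cC\to\cB$ is fully faithful, and every $\dB$-submodule of
an object of $\cC$ is a $\dU$-submodule.
\end{theorem}

Let $\cD$ be the category of finite-dimensional vector spaces $D$ with a
$\dU$-module structure and a nilpotent $\dB$-module structure that commute. This
means that the operators and weight projections of the first structure commute
with those of the second. We mark the first by $'$ and the second by $''$.
Let $K_i'$ act on $D'_\lambda$ as $q_i^{\lambda(h_i)}$. Define $\Phi D$ to be the
space $D$ with
\begin{equation}\label{eq:phi}
(\Phi D)_\nu=\bigoplus_{\lambda+\mu=\nu}D'_\lambda\cap D''_\mu,\qquad
E_i^{(n)}=\sum_{a+b=n}q_i^{ab}\,{E_i'}^{(a)}{K_i'}^{\,b}{E_i''}^{(b)}.
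\end{equation}

\begin{theorem}\label{thm:main}
The functor $\Phi:\cD\to\cB$ is an isomorphism of categories. Thus every
$M\in\cB$ arises by \eqref{eq:phi} from exactly one pair of commuting structures
on $M$.
\end{theorem}

In other words, $\cB$ is the Deligne tensor product $\cC\boxtimes\cN$. In the
next theorem $\Ext$ denotes Yoneda Ext.

\begin{theorem}\label{thm:ext}
For $V,W\in\cC$, $M,N\in\cN$ and $k\geq0$,
\[
\Ext^k_{\cB}(V\otimes M,W\otimes N)\cong
\bigoplus_{r+s=k}\Ext^r_{\cC}(V,W)\otimes\Ext^s_{\cN}(M,N).
\]
Moreover, restriction $\Ext^k_{\cC}(V,W)\to\Ext^k_{\cB}(V,W)$ is bijective for
all $k$.
\end{theorem}

Section 2 collects the results we quote, and Section 3 outlines the argument.
Sections 4--8 establish Theorems \ref{thm:irr} and \ref{thm:crit}.
Theorems \ref{thm:main}, \ref{thm:ext} and \ref{thm:generic} are proved in
Sections 9, 10 and 11 respectively.

Several ingredients have antecedents. Constructing the lowering operators one
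index at a time is also the strategy of \cite{BT}, \cite{Bo}, although their split
decompositions are not available at roots of unity. For untwisted types over
$\mathbb C$ with $q$ not a root of unity, the recurrence argument in
\cite[\S3.2]{HJ} can be adapted to give the last sentence of
Theorem \ref{thm:crit}. The equivalence of (i) and (iii) in that theorem is an
affine analogue of the extension theorem of Cline, Parshall and Scott \cite{CPS}
for reductive groups. The last assertion of Theorem \ref{thm:ext} is an analogue
of the comparison of $G$- and $B$-cohomology in \cite{CPSK}. Our rank one lemmas
are algebraic forms of familiar facts about bundles on the projective line
(compare \cite{APW}). Section 6 uses the method by which Ryom-Hansen \cite{RH}
derived Kempf vanishing in finite type from Kashiwara's work \cite{Ka}.

\section{Preliminaries}

Fix $i\in I$, and let $\f_i\subseteq\f$ be the span of the $\theta_i^{(n)}$,
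$n\geq0$. A {\it $\bb$-module} is a $\Z$-graded $\f_i$-module in which
$\theta_i^{(n)}$ acts by an operator $E^{(n)}$ of degree $2n$.
A {\it $\uu$-module} has also an action of $\f_i$ by operators $F^{(n)}$ of degree
$-2n$, satisfying \eqref{eq:c2} and \eqref{eq:c3} with the degree in place of
$\lambda(h_i)$. We require $\uu$-modules to be {\it integrable}: each vector is
killed by $E^{(n)}$ and $F^{(n)}$ for all large $n$. A $\dU$-module is integrable
if this holds for every $i$.

Grading a $\dB$-module $M$ by $\lambda(h_i)$ gives a $\bb$-module $M|_i$. We say
that a $\bb$-module {\it extends} if it is the restriction of a $\uu$-module. So
Theorem \ref{thm:crit}(iii) says that every $M|_i$ extends.

For $d\geq0$, the $\uu$-module $\Delta_d$ has a basis $y_0,\dots,y_d$, with $y_k$
of degree $2k-d$ and
\[
E^{(n)}y_k=\qb{k+n}{n}y_{k+n},\qquad F^{(n)}y_k=\qb{d-k+n}{n}y_{k-n}.
\]
Terms with subscripts out of range are zero. As a $\bb$-module, $\Delta_d$ is
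generated by $y_0$ with defining relations $E^{(n)}y_0=0$ $(n>d)$. Hence, with
$\Delta_{-1}=0$,
\begin{equation}\label{eq:trunc}
(\Delta_d/\F y_d)(1)\cong\Delta_{d-1}\quad\text{as $\bb$-modules.}
\end{equation}

Tensor products are formed as follows \cite[\S3.1]{Lu}. For $m,m'$ of weights
$\lambda,\mu$,
\begin{align}
E_i^{(n)}(m\otimes m')&=\sum_{a+b=n}q_i^{ab+b\lambda(h_i)}
E_i^{(a)}m\otimes E_i^{(b)}m',\label{eq:tE}\\
F_i^{(n)}(m\otimes m')&=\sum_{a+b=n}q_i^{ab-a\mu(h_i)}
F_i^{(a)}m\otimes F_i^{(b)}m'.\label{eq:tF}
\end{align}
Thus $M(\chi)=M\otimes\F_\chi$, where $\F_\chi$ is one-dimensional of weight
$\chi$. A finite-dimensional module $V$ has two duals $V^*$ and ${}^*V$, given by
the antipode and its inverse, with natural isomorphisms
\begin{equation}\label{eq:adj}
\begin{split}
\Hom(V\otimes L,M)&\cong\Hom(L,{}^*V\otimes M),\\
\Hom(L\otimes V,M)&\cong\Hom(L,M\otimes V^*),\\
\Hom(L,M\otimes V)&\cong\Hom(L\otimes{}^*V,M).
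\end{split}
\end{equation}
These hold for all four kinds of modules and commute with restriction. Since
tensoring is exact, they hold for $\Ext^k$ as well. The category $\cN$ is closed
under tensor products, duals, subquotients and extensions.

We now state the results that we take from \cite{Lu} and \cite{Ka}. They are
proved there over $\Z[v^{\pm1}]$, or for a basis of the integral form, and so
specialize to $\F$.

\begin{lemma}\label{lem:free}{\rm\cite[\S\S14.3, 23.2, 31.1]{Lu}}
The algebra $\f$ is a free right $\f_i$-module with a homogeneous basis. If
$\dU1_\lambda$ is the free $\dU$-module on a vector $1_\lambda$ of weight
$\lambda$, then $x\otimes y\mapsto x^-y^+1_\lambda$ is a bijection
$\f\otimes\f\to\dU1_\lambda$.
\end{lemma}

In Section 6 we need linearly independent simple roots. Put $\widehat X=X\oplus\Z$,
and embed $Q$ in it by $\alpha_j\mapsto(\alpha_j,1)$. The last coordinate is the
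{\it height} $\hgt$. Definition \ref{def:dot} makes sense with $\widehat X$ in
place of $X$. For a $\dU$-module $M$, let ${}^\omega M$ be obtained by negating the
weights and exchanging $E_i^{(n)}$ with $F_i^{(n)}$.

Call $\mu\in\widehat X$ {\it dominant} if all $\mu(h_i)\geq0$. For such $\mu$, the
Weyl module $\Lambda_\mu$ is an integrable $\dU$-module with a highest weight
vector $\eta_\mu$. The map $x\mapsto x^-\eta_\mu$ identifies it with
$\f/\sum_i\sum_{n>\mu(h_i)}\f\theta_i^{(n)}$.

\begin{lemma}\label{lem:univ}{\rm\cite[\S\S23.3, 31.2]{Lu}}
For dominant $\lambda,\mu$, the integrable $\dU$-module
$P(\lambda,\mu)={}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ is presented by one
generator $z$ of weight $\mu-\lambda$ and the relations
\[
E_i^{(n)}z=0\quad(n>\lambda(h_i)),\qquad F_i^{(n)}z=0\quad(n>\mu(h_i)).
\]
The same holds in rank one for $\Delta_a\otimes\Delta_b$, with $z=y_0\otimes y_b$.
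\end{lemma}

In particular, every $\uu$-module is a quotient of a direct sum of modules
$\Delta_a\otimes\Delta_b$, and so is the union of its finite-dimensional
submodules.

\begin{lemma}\label{lem:kash}{\rm\cite[\S\S3.1--3.3]{Ka}}
The global basis $B$ of $\Lambda_\mu$ consists of weight vectors and is partitioned,
for each $i$, into finite $i$-strings with the following properties.
\begin{enumerate}
\item[{\rm (i)}] The $i$-strings with more than $d$ elements span a $\uu$-submodule
$W_d$. In $W_d/W_{d+1}$, each string with $d+1$ elements is the basis
$y_0,\dots,y_d$ of a copy of $\Delta_d$.
\item[{\rm (ii)}] Let $i_1,i_2,\dots$ contain every index infinitely often. Put
$B_0=\{\eta_\mu\}$, and let $B_r$ be the union of the $i_r$-strings that meet
$B_{r-1}$. The sets $B_r$ (which are Demazure crystals) exhaust $B$, and each spans
a $\dB$-submodule. An $i$-string that meets $B_r$ either lies in $B_r$ or meets it
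only in its highest element.
\end{enumerate}
\end{lemma}

\section{An outline of the proof for Theorem \ref{thm:main}}

Fix $i$ and $M\in\cB$. The Serre relations say that each $E_j^{(n)}$ with $j\neq i$
is part of a $\bb$-homomorphism $\Delta_d\otimes M\to M$. It follows that the sum of
the images of all $\uu$-modules in $M|_i$ is a $\dB$-submodule. When $M$ is
irreducible and suitably shifted, this sum is all of $M$, and it extends. This
produces operators $F_i^{(n)}$.

We must check that these operators satisfy every relation of $\f$. Rank one theory
handles relations whose degree is not in $\Z\delta$. A vanishing theorem for
$\Tor^{\f}$ shows that no new relations occur in degrees in $\Z\delta$.

At that point the image of $\Phi$ contains all irreducible modules. It remains to
show that $\Phi$ is fully faithful and that its image is closed under extensions.
Duality reduces these questions to $\Hom(N,V)$ and $\Ext^1(N,V)$ with $N\in\cN$ and
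$V\in\cC$. We show that every class in $\Ext^1(N,V)$ is the sum of a class coming
from $\cN$ and a class coming from $\cC$. The obstruction to this is removed by the
same vanishing theorem.

\section{Modules of rank one}

In this section $i$ is fixed, and $\Ext_\bb$ is computed among all $\bb$-modules.

\begin{lemma}\label{lem:hw}
Let $w\neq0$ be a vector of degree $d$ in a $\uu$-module $W$, with $E^{(n)}w=0$ for
all $n\geq1$. Then $d\geq0$, and some $\uu$-homomorphism $\Delta_d\to W$ sends $y_d$
to $w$.
\end{lemma}
\begin{pf}
Let $s$ be maximal with $F^{(s)}w\neq0$. For $n\geq1$, \eqref{eq:c2} gives
$0=E^{(n)}F^{(s+n)}w=\qb{d-s}{n}F^{(s)}w$. Hence $\sum_{n\geq0}\qb{d-s}{n}t^n=1$ in
$\F[[t]]$. This series is a monic polynomial of degree $|d-s|$ or the inverse of
one, so $d=s$. Now apply Lemma \ref{lem:univ} with $a=0$ and $b=d$.
\end{pf}

\begin{lemma}\label{lem:hom}
Let $V,W$ be $\uu$-modules.
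\begin{enumerate}
\item[{\rm (i)}] Every $\bb$-homomorphism $V\to W$ is a $\uu$-homomorphism.
\item[{\rm (ii)}] $\Hom_\bb(V(c),W)=0$ for $c<0$.
\item[{\rm (iii)}] If $\dim V<\infty$, then its degrees, counted with
multiplicity, sum to $0$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i), (ii) We may assume $V,W$ are finite-dimensional. By \eqref{eq:adj}, a
$\bb$-homomorphism $V(c)\to W$ corresponds to a vector of degree $c$ in
${}^*V\otimes W$ killed by all $E^{(n)}$, $n\geq1$. By Lemma \ref{lem:hw}, this
vector is zero if $c<0$, and is killed by all $F^{(n)}$, $n\geq1$, if $c=0$.

(iii) We may assume $V$ is irreducible. By Lemma \ref{lem:hw} it is the quotient of
some $\Delta_d$ by its unique maximal submodule. The map $y_k\mapsto y_{d-k}$
exchanges $E^{(n)}$ with $F^{(n)}$, so it preserves that submodule. It also negates
degrees.
\end{pf}

\begin{lemma}\label{lem:ext1}
\begin{enumerate}
\item[{\rm (i)}] Let $0\to V\to M\to W\to0$ be an exact sequence of
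finite-dimensional $\bb$-modules. If $V$ and $W$ extend, then $M$ extends.
\item[{\rm (ii)}] $\Ext^k_\bb(W,\F_1)=0$ for all $\uu$-modules $W$ and all $k\geq0$.
\end{enumerate}
\end{lemma}
\begin{pf}
We first show that
\begin{equation}\label{eq:acyc}
\Ext^k_\bb(\Delta_a\otimes\Delta_b,\F_c)=0\qquad(k\geq1,\ c\leq1).
\end{equation}
Suppose $a\geq b$. The group in question is
$\Ext^k_\bb(\Delta_a,\F_c\otimes\Delta_b^*)$. The module $\Delta_a$ has a free
resolution whose terms after the zeroth lie in degrees $\geq a+2$, while
$\F_c\otimes\Delta_b^*$ lies in degrees $\leq a+1$. So the group vanishes. If
$b\geq a$, use $\Ext^k_\bb(\Delta_b,{}^*\Delta_a\otimes\F_c)$ instead.

For any $\uu$-module $W$, choose an exact sequence of $\uu$-modules
\begin{equation}\label{eq:cover}
0\to R\to P\to W\to0
\end{equation}
in which $P$ is a direct sum of modules $\Delta_a\otimes\Delta_b$.

(i) We must show that $\Ext^1_\uu(W,V)\to\Ext^1_\bb(W,V)$ is onto. By
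\eqref{eq:adj} we may assume $V=\F_0$. By \eqref{eq:acyc}, each class is the pushout
of \eqref{eq:cover} along a $\bb$-homomorphism $R\to\F_0$. This is a
$\uu$-homomorphism by Lemma \ref{lem:hom}(i).

(ii) The case $k=0$ is Lemma \ref{lem:hom}(ii). For $k\geq1$, \eqref{eq:acyc} shows
that $\Ext^k_\bb(W,\F_1)$ is a quotient of $\Ext^{k-1}_\bb(R,\F_1)$. Use induction.
\end{pf}

\begin{definition}\rm
Let $M$ be a finite-dimensional $\bb$-module. The {\it center} of a nonzero vector
$m$ of degree $e$ is $e+\ell$, where $\ell$ is maximal with $E^{(\ell)}m\neq0$. Let
$M^\circ$ be the sum of the images of all $\bb$-homomorphisms from $\uu$-modules
to $M$.
\end{definition}

\begin{lemma}\label{lem:center}
If the least center occurring in $M$ is $0$, then $M^\circ$ is nonzero and extends.
\end{lemma}
\begin{pf}
A vector with center $0$ has degree $-\ell$, and it is the image of $y_0$ under a
$\bb$-homomorphism $\Delta_\ell\to M$. So $M^\circ\neq0$.

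Choose a surjection $\phi:W\to M^\circ$ with $W$ a $\uu$-module of least dimension.
Then $\ker\phi$ contains no nonzero $\uu$-submodule. Suppose $\ker\phi\neq0$, and
take a nonzero $w\in\ker\phi$ of greatest degree $d$. Lemma \ref{lem:hw} gives
$\psi:\Delta_d\to W$ with $\psi(y_d)=w$. Since $\phi\psi\neq0$, the vector
$m=\phi\psi(y_0)$ is nonzero. It has degree $-d$, and $E^{(n)}m=0$ for all
$n\geq d$. So $d\geq1$ and the center of $m$ is negative, a contradiction. Hence
$\phi$ is an isomorphism.
\end{pf}

\section{The $q$-Serre relations}

Let $j\neq i$, $n\geq1$ and $d=-na_{ij}$. For $k\geq0$ define
\begin{equation}\label{eq:xk}
x_k=\sum_{r+s=k}(-1)^sq_i^{s(k-1-d)}\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(s)}\in\f.
\end{equation}
Lusztig's higher order Serre relations \cite[\S7.1]{Lu} state that $x_k=0$ for
$k>d$.

\begin{lemma}\label{lem:sigma}
For each $\dB$-module $M$, the map
\[
\sigma_{j,n}:\Delta_d\otimes M|_i\to M|_i,\qquad y_k\otimes m\mapsto x_k^+m,
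\]
is a $\bb$-homomorphism. It sends $y_0\otimes m$ to $E_j^{(n)}m$.
\end{lemma}
\begin{pf}
Over $\mathbb Q(v)$, the element $x_k^+$ equals $\ad(E_i^{(k)})(E_j^{(n)})$, where
$\ad$ is the left adjoint action. The Hopf algebra identity
$uz=\sum\ad(u_{(1)})(z)u_{(2)}$ gives
\[
\theta_i^{(p)}x_k=\sum_{a+b=p}q_i^{ab+b(2k-d)}\qb{k+a}{a}x_{k+a}\theta_i^{(b)},
\]
first over $\Z[v^{\pm1}]$ and then over $\F$. Compare this with \eqref{eq:tE}, using
$x_{k+a}=0$ for $k+a>d$.
\end{pf}

\section{A vanishing theorem}

Regard $\F$ as an $\f$-module through the augmentation. The spaces
$\Tor^{\f}_k(\F,\F)$ are graded by $Q$.

\begin{theorem}\label{thm:tor}
$\Tor^{\f}_k(\F,\F)_\gamma=0$ for all $k\geq1$ and $\gamma\in\Z\delta$.
\end{theorem}

Over $\mathbb C$ this follows from \cite{GL} when $q=1$, and from \cite{HK} when $q$
is not a root of unity. We need it for all $\F$ and $q$.

Throughout this section, modules are $\widehat X$-graded and $\gamma\in\Z\delta$.
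For a $\dB$-module $M$ put $t_k^\gamma(M)=\Tor_k^{\f}(\F,M)_\gamma$. Call $M$
{\it $i$-null} if the $\bb$-module $M|_i(1)$ extends. If $M$ is $i$-null and $Y|_i$
extends, then $Y\otimes M$ is $i$-null.

\begin{lemma}\label{lem:null}
If $M$ is $i$-null, then $t_k^\gamma(M)=0$ for all $k\geq0$.
\end{lemma}
\begin{pf}
Put $P=\f\otimes_{\f_i}M$. By Lemma \ref{lem:free},
$t_k^\gamma(P)=\Tor_k^{\f_i}(\F,M)_\gamma$. Since $\gamma(h_i)=0$, the dual of this
space is a direct factor of $\Ext^k_\bb(M|_i,\F_0)=\Ext^k_\bb(M|_i(1),\F_1)$. So
$t_k^\gamma(P)=0$ for all $k\geq0$, by Lemma \ref{lem:ext1}(ii).

We claim that $P$ is $i$-null. Let $Y=\f\otimes_{\f_i}\F_0$. The $\bb$-module $Y|_i$
is the direct sum of its parts of total degree $s$ in the $\theta_j$, $j\neq i$.
Such a part agrees with the corresponding part of ${}^\omega\Lambda_\lambda$,
provided $\lambda(h_i)=0$ and $\lambda(h_j)\geq s$ for $j\neq i$. The latter part
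is a $\uu$-module, so $Y|_i$ extends. Consider the homomorphism
\[
P\to Y\otimes M,\qquad x\otimes m\mapsto x^+(1\otimes m).
\]
Let $x$ run over a homogeneous basis of $\f$ over $\f_i$, so that the images $\bar x$
form a basis of $Y$. By \eqref{eq:tE}, $x^+(1\otimes m)$ equals $\bar x\otimes m$
plus terms whose first factor has smaller height. Hence the map is bijective, and
the claim follows.

By Lemma \ref{lem:hom}(i), the kernel $R$ of the surjection $P\to M$ is $i$-null.
We have $t_0^\gamma(M)=0$ and $t_k^\gamma(M)\cong t_{k-1}^\gamma(R)$ for $k\geq1$.
Induction on $k$ finishes the proof.
\end{pf}

\begin{lemma}\label{lem:Pacyc}
Let $\lambda,\mu$ be dominant, with $\lambda(h_i)\geq\hgt(\gamma)-\hgt(\mu-\lambda)$
for all $i$. Then $t_k^\gamma(P(\lambda,\mu))=0$ for $k\geq1$.
\end{lemma}
\begin{pf}
Let $D_r\subseteq\Lambda_\mu$ be the span of the set $B_r$ in Lemma \ref{lem:kash},
and put $i=i_r$. The set $B_r\setminus B_{r-1}$ is a union of $i$-strings with their
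highest elements removed. So the $W_d$ induce a finite filtration of
$(D_r/D_{r-1})|_i$ whose factors are direct sums of modules $\Delta_d/\F y_d$. By
\eqref{eq:trunc} and Lemma \ref{lem:ext1}(i), $D_r/D_{r-1}$ is $i$-null. Hence so is
${}^\omega\Lambda_\lambda\otimes(D_r/D_{r-1})$. Since Tor commutes with direct
limits, Lemma \ref{lem:null} gives
\[
t_k^\gamma(P(\lambda,\mu))\cong t_k^\gamma({}^\omega\Lambda_\lambda\otimes D_0).
\]
The module on the right is a quotient of the free $\f$-module on a generator of weight
$\mu-\lambda$. By hypothesis, all weights of the kernel $R$ have height greater than
$\hgt(\gamma)$. So $R$ has a free resolution with the same property, and
$t_{k-1}^\gamma(R)=0$. The result follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:tor}]
The assertion is clear when $\hgt(\gamma)\leq0$, since the augmentation ideal of $\f$
lies in positive heights. It therefore suffices to show that $t_k^\gamma(\F_0)$ and
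$t_k^{-\gamma}(\F_0)$ have isomorphic duals.

By Lemma \ref{lem:univ}, a vector of weight $\zeta$ in an integrable $\dU$-module lies
in the image of a homomorphism from $P=P(\lambda,\lambda+\zeta)$, as soon as all
$\lambda(h_i)$ are large. The same lemma gives
${}^\omega P\cong P(\lambda+\zeta,\lambda)$. For large $\lambda(h_i)$,
Lemma \ref{lem:Pacyc} then yields
\begin{equation}\label{eq:both}
t_k^\gamma(P)=0=t_k^{-\gamma}({}^\omega P)\qquad(k\geq1).
\end{equation}
Hence $\F_0$ has a resolution $P_\bullet$ by integrable $\dU$-modules satisfying
\eqref{eq:both}. It follows that $t_k^\gamma(\F_0)^*$ and $t_k^{-\gamma}(\F_0)^*$ are
the cohomology groups of
\[
\Hom_{\dB}(P_\bullet,\F_\gamma)\quad\text{and}\quad
\Hom_{\dB}({}^\omega P_\bullet,\F_{-\gamma})
\]
respectively. Now $\F_{\pm\gamma}$ are integrable $\dU$-modules, because
$\gamma(h_i)=0$ for all $i$. By Lemma \ref{lem:hom}(i), both complexes equal
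$\Hom_{\dU}(P_\bullet,\F_\gamma)$.
\end{pf}

From here on, modules are again $X$-graded. In the category of all $\dB$-modules,
$\Ext^2(\F_0,\F_0)$ is dual to
$\bigoplus_{\gamma\in\Z\delta}\Tor_2^{\f}(\F,\F)_\gamma$. Therefore
\begin{equation}\label{eq:ext2}
\Ext^2_{\dB}(\F_0,\F_0)=0.
\end{equation}

\section{The operators $F_i^{(n)}$}

\begin{lemma}\label{lem:rel}
Let $M$ be an $X$-graded vector space with operators $E_i^{(n)}$, $F_i^{(n)}$ of
weights $n\alpha_i$, $-n\alpha_i$. Suppose these make $M$ a $\uu$-module for each $i$
and satisfy \eqref{eq:c1}. Then they make $M$ a $\dU$-module.
\end{lemma}
\begin{pf}
Let $T$ be the free algebra on symbols $\theta_i^{(n)}$ $(i\in I,\ n\geq1)$, graded by
$Q$. Let $T_+$ be its augmentation ideal, and $J$ the kernel of $T\to\f$. For $x\in T$
let $x^-$ be the corresponding expression in the $F_i^{(n)}$. We show by induction on
$\hgt(\beta)$ that $x^-M=0$ for $x\in J_\beta$. We may assume $\beta\neq0$.

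Suppose $\beta\in\Z\delta$. Then $J_\beta\subseteq T_+^2$. Hopf's formula
\[
\Tor_2^{\f}(\F,\F)=(J\cap T_+^2)/(T_+J+JT_+)
\]
and Theorem \ref{thm:tor} give $x\in T_+J+JT_+$, so induction applies.

Suppose $\beta\notin\Z\delta$. By \eqref{eq:level}, $\beta(h_i)>0$ for some $i$. Fix
$a\geq1$ and $\lambda\in X$. Moving $E_i^{(a)}$ to the right by means of
\eqref{eq:c1} and \eqref{eq:c2}, we find $x_t\in T_{\beta-t\alpha_i}$ with
\[
E_i^{(a)}x^-m=x^-E_i^{(a)}m+\sum_{t=1}^ax_t^-E_i^{(a-t)}m\qquad(m\in M_\lambda).
\]
The same computation is valid for $m=1_\lambda$ in $\dU1_\lambda$, where $x^-$ acts as
zero. By Lemma \ref{lem:free}, all $x_t$ lie in $J$. By induction they act as zero on
$M$. Thus $x^-$ commutes with every $E_i^{(a)}$ on $M$, so it is a $\bb$-homomorphism
$M|_i(-\beta(h_i))\to M|_i$. It vanishes by Lemma \ref{lem:hom}(ii).

Applying this to ${}^\omega M$ gives the relations among the $E_i^{(n)}$.
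\end{pf}

\begin{lemma}\label{lem:local}
Restriction $\cC\to\cB$ is fully faithful. Its image consists of those $M$ for which
every $M|_i$ extends, and this image is closed under extensions.
\end{lemma}
\begin{pf}
The first assertion follows from Lemma \ref{lem:hom}(i). Suppose every $M|_i$ extends,
with lowering operators $F_i^{(b)}$. The projection of $M$ onto
$\bigoplus_{k\in\Z}M_{\lambda+k\alpha_i}$ is a $\bb$-endomorphism, so it commutes with
$F_i^{(b)}$. Hence $F_i^{(b)}$ has weight $-b\alpha_i$.

Let $j\neq i$. The map $\sigma_{j,n}$ is a $\uu$-homomorphism by
Lemma \ref{lem:hom}(i). By \eqref{eq:tF} we have
$F_i^{(b)}(y_0\otimes m)=y_0\otimes F_i^{(b)}m$. Applying $\sigma_{j,n}$ gives
$F_i^{(b)}E_j^{(n)}m=E_j^{(n)}F_i^{(b)}m$. So $M$ is a $\dU$-module by
Lemma \ref{lem:rel}. Closure under extensions now follows from
Lemma \ref{lem:ext1}(i).
\end{pf}

In particular, an object of $\cB$ has at most one extension to $\dU$. We shall regard
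$\cC$ as a full subcategory of $\cB$.

\section{The proofs of Theorems \ref{thm:irr} and \ref{thm:crit}}

\begin{lemma}\label{lem:lev0}
A nonzero $V\in\cC$ has mean weight $0$, and all its weights have level $0$.
\end{lemma}
\begin{pf}
The first claim is Lemma \ref{lem:hom}(iii). The weight spaces of any one level span a
$\dU$-submodule. Applying the first claim to it gives the second.
\end{pf}

\begin{lemma}\label{lem:simple}
If $M\in\cB$ is irreducible, then $M=V(\chi)$ for some $V\in\cC$ and $\chi\in X$.
\end{lemma}
\begin{pf}
Let $\chi(h_i)$ be the least center in $M|_i$, and put $V=M(-\chi)$. Fix $i$. By
Lemma \ref{lem:center}, $V^\circ=(V|_i)^\circ$ is nonzero and extends. It is stable
under all $\bb$-endomorphisms of $V|_i$, including the projections onto the spaces
$\bigoplus_kV_{\lambda+k\alpha_i}$. So it is $X$-graded.

For $j\neq i$, the module $\Delta_d\otimes V^\circ$ extends, so $\sigma_{j,n}$ maps it
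into $V^\circ$. Thus $E_j^{(n)}V^\circ\subseteq V^\circ$, and irreducibility forces
$V^\circ=V$. This holds for each $i$, so $V\in\cC$ by Lemma \ref{lem:local}.
\end{pf}

\begin{lemma}\label{lem:sub}
Every $\dB$-submodule $L$ of a module $V\in\cC$ is a $\dU$-submodule.
\end{lemma}
\begin{pf}
Assume $L\neq0$, and take an irreducible $\dB$-submodule $S\subseteq L$. Write
$S=W(\chi)$ with $W\in\cC$. By Lemma \ref{lem:lev0}, $\chi$ has level $0$. By
Lemma \ref{lem:hom}(ii), $\chi(h_i)\geq0$ for all $i$. So $\chi=0$ by
\eqref{eq:level}, and $S$ is a $\dU$-submodule by Lemma \ref{lem:local}. Now apply
induction on dimension to $L/S\subseteq V/S$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:irr}]
By Lemma \ref{lem:lev0}, the weight $\chi$ in Lemma \ref{lem:simple} is the mean weight
of $M$. The $\dU$-structure on $M(-\chi)$ is unique by Lemma \ref{lem:local}, and it is
irreducible because $M$ is. The converse follows from Lemmas \ref{lem:lev0} and
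\ref{lem:sub}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:crit}]
Lemmas \ref{lem:local} and \ref{lem:sub} give the equivalence of (i) and (iii), as well
as the last sentence. They also show that $M\in\cC$ if and only if all composition
factors of $M$ lie in $\cC$. By Theorem \ref{thm:irr}, this is condition (ii).
\end{pf}

\section{The proof of Theorem \ref{thm:main}}

Call a module {\it trivial} if it is a direct sum of copies of $\F_0$. A module lying
in both $\cC$ and $\cN$ has all its composition factors equal to $\F_0$. Its only
weight is then $0$, so it is trivial.

For $V\in\cC$ and $N\in\cN$, let $V\boxtimes N\in\cD$ be the tensor product space, with
the two structures acting on the two factors. By \eqref{eq:tE},
$\Phi(V\boxtimes N)=V\otimes N$.

\begin{lemma}\label{lem:box}
Each $D\in\cD$ is a quotient of an object $V\boxtimes N$, and a subobject of another
such object.
\end{lemma}
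\begin{pf}
Let $R'$ and $R''$ be the algebras generated on $D$ by the operators and weight
projections of the two structures. Finite-dimensional $R'$-modules are objects of
$\cC$, and finite-dimensional $R''$-modules are objects of $\cN$. As a module for
$R'\otimes R''$, the space $D$ is a quotient of $(R')^m\otimes R''$ for some $m$.
Dually, it embeds in $\Hom_\F(R',\F)^m\otimes\Hom_\F(R'',\F)$ for some $m$.
\end{pf}

It follows that \eqref{eq:phi} does define an object of $\cB$. The functor $\Phi$ is
exact and faithful.

\begin{lemma}\label{lem:full}
The functor $\Phi$ is full.
\end{lemma}
\begin{pf}
For $V_1,V_2\in\cC$ and $N_1,N_2\in\cN$, \eqref{eq:adj} gives
\begin{equation}\label{eq:move}
\Hom(V_1\otimes N_1,V_2\otimes N_2)\cong
\Hom(N_1\otimes{}^*N_2,{}^*V_1\otimes V_2).
\end{equation}
The image of a map on the right lies in $\cN$, and also in $\cC$ by
Lemma \ref{lem:sub}. So it is trivial, and the map is a sum of composites
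$N_1\otimes{}^*N_2\to\F_0\to{}^*V_1\otimes V_2$. Such a composite corresponds to
$f\otimes g$ for homomorphisms $f:V_1\to V_2$ and $g:N_1\to N_2$. Hence every map on
the left of \eqref{eq:move} is a morphism in $\cD$.

Now let $\phi:\Phi D_1\to\Phi D_2$ be any homomorphism. Choose a surjection
$p:V_1\boxtimes N_1\to D_1$ and an injection $u:D_2\to V_2\boxtimes N_2$ in $\cD$. Then
$u\phi p$ respects both structures, and therefore so does $\phi$.
\end{pf}

\begin{lemma}\label{lem:nonil}
Let $M\in\cB$ have a submodule $V\in\cC$ with $M/V\in\cN$. If $M$ has no nonzero
nilpotent submodule, then $M\in\cC$.
\end{lemma}
\begin{pf}
Working upward through a composition series of $M/V$, we may assume $M/V=\F_\chi$. By
Lemma \ref{lem:local} it suffices to show $\chi=0$. The level of $\chi$ is $0$, since
otherwise $M_\chi$ would be a one-dimensional submodule by Lemma \ref{lem:lev0}. In
view of \eqref{eq:level}, we need only show $\chi(h_i)\geq0$ for each $i$.

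For $j\neq i$ and $n\geq1$, the image of $\sigma_{j,n}$ lies in $V$. By
\eqref{eq:adj} we obtain $\bb$-homomorphisms
\[
\tau_{j,n}:M|_i\to{}^*\Delta_{-na_{ij}}\otimes V|_i.
\]
Their common kernel $L$ is stable under the $E_i^{(a)}$. It is also the common kernel
of all the operators $x_k^+$ from \eqref{eq:xk}. So $L$ is $X$-graded, and it is killed
by $E_j^{(n)}$ for $j\neq i$ and $n\geq1$. Thus $L$ is a nilpotent submodule, whence
$L=0$.

Finitely many $\tau_{j,n}$ therefore embed $M|_i$ in a $\uu$-module $W$. By
Lemma \ref{lem:hom}(i), the image of $V$ is a $\uu$-submodule. So $\F_{\chi(h_i)}$
embeds in the $\uu$-module $W/V$, and $\chi(h_i)\geq0$ by Lemma \ref{lem:hw}.
\end{pf}

Let $\cE\subseteq\cB$ be the full subcategory of modules isomorphic to some $\Phi D$.
It contains $\cC$ and $\cN$. Since $\Phi$ is exact and full, $\cE$ is closed under
direct sums, and under kernels and cokernels of maps between its objects. So the short
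exact sequences lying in $\cE$ are closed under Baer sums, and under pullbacks and
pushouts along maps in $\cE$.

By Lemma \ref{lem:box}, each $M\in\cE$ is the cokernel of a map
$V_1\otimes N_1\to V_2\otimes N_2$. Consequently
\begin{equation}\label{eq:bimod}
V\otimes M\otimes N\in\cE\qquad(V\in\cC,\ M\in\cE,\ N\in\cN).
\end{equation}

\begin{lemma}\label{lem:basic}
If $0\to V\to M\to N\to0$ is exact, with $V\in\cC$ and $N\in\cN$, then $M\in\cE$.
\end{lemma}
\begin{pf}
Let $\Gamma$ be the largest nilpotent submodule of $M$. Put
\[
S=V\cap\Gamma,\qquad N_0=(V+\Gamma)/V,\qquad T=N/N_0=M/(V+\Gamma).
\]
By Lemma \ref{lem:sub}, $S$ is trivial and $V/S\in\cC$. The module $M/\Gamma$ has no
nonzero nilpotent submodule, and it contains $V/S$ with nilpotent quotient $T$. So
$M/\Gamma\in\cC$ by Lemma \ref{lem:nonil}. It follows that $T$ is trivial too.

We compute Ext among all $\dB$-modules. Let $\xi\in\Ext^1(N,V)$ be the class of $M$,
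and let $\iota:S\to V$ be the inclusion. The restriction of $\xi$ to $N_0$ is
$\iota_*\eta_0$, where $\eta_0\in\Ext^1(N_0,S)$ is the class of $\Gamma$. By
\eqref{eq:ext2}, $\Ext^2(T,S)=0$. So $\eta_0$ is the restriction of some
$\eta\in\Ext^1(N,S)$. Then $\xi-\iota_*\eta$ restricts to zero on $N_0$, and hence
\[
\xi=\iota_*\eta+\pi^*\zeta
\]
for some $\zeta\in\Ext^1(T,V)$, where $\pi:N\to T$ is the projection. The extension
$\eta$ lies in $\cN$. The extension $\zeta$ lies in $\cC$ by Lemma \ref{lem:local}.
Both lie in $\cE$, and therefore so does $\xi$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
We show that $\cE$ is closed under extensions. Let $0\to M_2\to M\to M_1\to0$ be exact,
with $M_1,M_2\in\cE$.

First suppose $M_k=V_k\otimes N_k$, with $V_k\in\cC$ and $N_k\in\cN$. The $\Ext^1$
version of \eqref{eq:move} turns our sequence into a sequence
\[
0\to{}^*V_1\otimes V_2\to L\to N_1\otimes{}^*N_2\to0,
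\]
and $L\in\cE$ by Lemma \ref{lem:basic}. To recover the original sequence, apply
$V_1\otimes-\otimes N_2$, push out along the evaluation $V_1\otimes{}^*V_1\to\F_0$, and
pull back along the coevaluation $\F_0\to{}^*N_2\otimes N_2$. So $M\in\cE$ by
\eqref{eq:bimod}.

In general, choose a surjection $p:V_1\otimes N_1\to M_1$ and an injection
$u:M_2\to V_2\otimes N_2$ by Lemma \ref{lem:box}. Let $L_1$ be the pullback of $M$ along
$p$, and let $L_2$ be the pushout of $L_1$ along $u$. By the first case, $L_2\in\cE$.
Now $L_1$ is the kernel of a map $L_2\to\operatorname{coker}u$, and $M$ is the cokernel
of a map $\ker p\to L_1$. So $L_1\in\cE$, and then $M\in\cE$.

By Lemma \ref{lem:simple}, $\cE$ contains all irreducible objects. Hence $\cE=\cB$.
Transporting structure along an isomorphism $M\cong\Phi D$ gives the required pair of
structures on $M$ itself. It is unique by Lemma \ref{lem:full}, applied to the identity
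map of $M$.
\end{pf}

\section{The proof of Theorem \ref{thm:ext}}

\begin{pf}
Yoneda Ext commutes with directed unions of full abelian subcategories, because an
extension, or an equivalence of extensions, involves only finitely many objects. The
categories $\cC$, $\cN$, $\cD$ are the directed unions of the categories of
finite-dimensional modules for the algebras $R'$, $R''$, $R'\otimes R''$ that occur in
the proof of Lemma \ref{lem:box}. For these finite-dimensional algebras, tensoring
projective resolutions gives
\[
\Ext^*_{R'\otimes R''}(V\boxtimes M,W\boxtimes N)\cong
\Ext^*_{R'}(V,W)\otimes\Ext^*_{R''}(M,N).
\]
Passing to the limit and using Theorem \ref{thm:main}, we obtain the first assertion.

For the second, take $M=N=\F_0$. Restriction is the inclusion of the summand with
$s=0$, so we must show that $\Ext^s_{\cN}(\F_0,\F_0)=0$ for $s\geq1$. Let $\f^h$ be the
quotient of $\f$ by its components of height greater than $h$. Then $\cN$ is the union of
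the categories of finite-dimensional $X$-graded $\f^h$-modules. Hence
\[
\Ext^s_{\cN}(\F_0,\F_0)=\varinjlim_h\ \bigoplus_{\gamma\in\Z\delta}
\bigl(\Tor_s^{\f^h}(\F,\F)_\gamma\bigr)^*.
\]
The transition maps preserve $\gamma$. Once $h\geq\hgt(\gamma)$, the bar complexes of
$\f^h$ and $\f$ agree in degree $\gamma$. The limit is therefore zero by
Theorem \ref{thm:tor}.
\end{pf}

\section{Finite-dimensional $\Ub$-modules}\label{sec:generic}

In this last section $q$ is not a root of unity, and we return to
Definition \ref{def:uq}. Let $\tilde\f$ be the $\F$-algebra defined by generators
$\theta_i$ and the $q$-Serre relations. Since $[n]_i\neq0$ for $n\geq1$, the natural map
$\tilde\f\to\f$ is onto.

We use two standard facts from \cite[4.21, 5.5--5.7]{Ja}, whose proofs apply to any
symmetrizable Cartan matrix. First, $\Ub$ is presented by those relations in
Definition \ref{def:uq} that do not involve the $F_i$. Second, for dominant $\mu\in X$
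the space
\[
\tilde\Lambda_\mu=\tilde\f\Big/\sum_i\tilde\f\,\theta_i^{\mu(h_i)+1}
\]
is a type 1 $\Uq$-module, on which $F_i$ acts as left multiplication by $\theta_i$ and
all $E_i,F_i$ are locally nilpotent.

\begin{lemma}\label{lem:same}
The map $\tilde\f\to\f$ is bijective. The category of finite-dimensional type 1
$\Uq$-modules is $\cC$.
\end{lemma}
\begin{pf}
On a type 1 module, the operators $E_i^n/[n]_i!$ and $F_i^n/[n]_i!$ satisfy
\eqref{eq:c1}--\eqref{eq:c3}. By Lemma \ref{lem:rel}, an integrable type 1 module is
therefore a $\dU$-module. Conversely, a $\dU$-module becomes a type 1 module when $K_i$
acts as $q_i^{\lambda(h_i)}$ in weight $\lambda$. This proves the second claim.

It also shows that each $x$ in the kernel of $\tilde\f\to\f$ has image zero in every
$\tilde\Lambda_\mu$. Taking all $\mu(h_i)$ large gives $x=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:generic}]
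The group $X$ acts on $U^0=\F[K_i^{\pm1}:i\in I]$ by $K_i\mapsto q_i^{\lambda(h_i)}K_i$.
It acts freely on the maximal ideals, since each of them has finitely many zeros over
$\overline\F$ and $q$ is not a root of unity. Choose a set $\Omega$ of orbit
representatives. Call commuting automorphisms $Z_i$ $(i\in I)$ of a finite-dimensional
space {\it normalized} if the $U^0$-module defined by $K_i\mapsto Z_i$ is supported on
$\Omega$.

By primary decomposition, a finite-dimensional $U^0$-module $M$ has a unique $X$-grading
by submodules for which the operators $Z_i$, defined by
\[
K_i=q_i^{\lambda(h_i)}Z_i\quad\text{on }M_\lambda,
\]
are normalized. Homomorphisms preserve this grading. An operator $E_j$ satisfies
$K_iE_j=q_i^{a_{ij}}E_jK_i$ for all $i$ exactly when it has weight $\alpha_j$ and
commutes with all $Z_i$. By Lemma \ref{lem:same}, a finite-dimensional $\Ub$-module is
thus the same thing as an object of $\cB$ with a normalized family of automorphisms. It
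is nilpotent exactly when that object lies in $\cN$.

Apply this description to the second action in Theorem \ref{thm:generic}. It shows that
a commuting pair of actions is the same thing as an object $D\in\cD$ with a normalized
family of automorphisms $Z_i$. On $D'_\lambda\cap D''_\mu$ we have
$K_i'K_i''=q_i^{(\lambda+\mu)(h_i)}Z_i$. So \eqref{eq:jordan} is the functor
$(D,(Z_i))\mapsto(\Phi D,(Z_i))$. By Theorem \ref{thm:main}, this functor is an
isomorphism of categories.
\end{pf}

\end{document}
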